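\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Li--Yau and Young Inequalities for Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the sharp Li--Yau inequality for the Dunkl heat equation, for every finite reflection group on $\R^N$ and every nonnegative multiplicity function. So far it was known for the group $\mathbb Z_2^N$. The constant is the Euclidean one, with $N$ replaced by the homogeneous dimension. No growth condition on the solution is needed, and we determine all cases of equality. A matrix inequality and a sharp parabolic Harnack inequality are obtained as well. In the second part we find the best constant in Young's inequality for the Dunkl convolution of an invariant function with a radial one. It is Beckner's constant in the homogeneous dimension, and it leads to an entropy power inequality.
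\end{abstract}

\section{Introduction}

Analysis with Dunkl operators often behaves as if the underlying space had a larger, in general non-integral, dimension. In this paper we confirm this at the level of best constants for two classical inequalities.

Let $R\subset\R^N$ be a reduced root system with $|\alpha|^2=2$ for all $\alpha\in R$, and let $G$ be the finite group generated by the reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$. Fix a positive subsystem $R_+$ and a $G$-invariant function $k:R\to[0,\infty)$. The commuting operators
\[
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R_+}k(\alpha)\,\alpha_j\,\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}\qquad(j=1,\dots,N)
\]
are due to Dunkl \cite{Du1}. The sum of their squares is the Dunkl Laplacian
\[
\Delta_kf(x)=\Delta f(x)+2\sum_{\alpha\in R_+}k(\alpha)\Bigl[\frac{\langle\nabla f(x),\alpha\rangle}{\langle\alpha,x\rangle}-\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle^2}\Bigr].
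\]
It is symmetric with respect to the measure
\[
dm(x)=c\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)}\,dx,
\]
which we normalize by $\int e^{-\pi|x|^2}dm(x)=1$. Under dilations, $m$ scales like Lebesgue measure in the homogeneous dimension
\[
D:=N+2\sum_{\alpha\in R_+}k(\alpha).
\]

Our first topic is the Li--Yau inequality \cite{LY}. On $\R^N$ it says that positive solutions of the heat equation satisfy $-\Delta\log u\le N/2t$. Its natural counterpart for positive solutions of $\partial_tu=\Delta_ku$ is
\begin{equation}\label{LY}
-\Delta_k\log u\,\le\,\frac{D}{2t}.
\end{equation}
As $\Delta_k$ is nonlocal, the chain rule behind the classical proof is not available. Li and Qian \cite{LQ1}, building on work of Weber and Zacher \cite{WZ} among others, approached the problem through the heat kernel. They obtained the sharp inequality for $G=\mathbb Z_2^N$, where this kernel is an explicit product of Bessel functions. In \cite{LQ2} they treated the Dunkl harmonic oscillator for the same group.

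In Section 3 we prove \eqref{LY} for all $G$, all $k\ge0$ and all positive solutions, together with the cases of equality. The point is to prove more, namely Hamilton's matrix inequality \cite{Ha}
\[
\nabla^2\log u\,\ge\,-\frac1{2t}\,I
\]
for the \emph{ordinary} Hessian. This controls the reflection terms of $\Delta_k$ as well, because they are averages of second derivatives. The matrix inequality follows from a representation theorem of Widder's type \cite{Wi} and from R\"osler's positive integral formula for the Dunkl kernel \cite{R2}, since Laplace transforms are log-convex. (For uses of this log-convexity in majorization theory see \cite{MS}.)

Our second topic, in Section 4, is Young's inequality. Let $1<p,q,r<\infty$ with $1/p+1/q=1+1/r$, and let primes denote conjugate exponents. If $g$ is radial, the Dunkl convolution satisfies $\|f*g\|_r\le\|f\|_p\|g\|_q$; see \cite{R3} and \cite{TX}. For $k=0$ the best constant was found by Beckner \cite{Be} and by Brascamp and Lieb \cite{BL}. We prove that for $G$-invariant $f$ and radial $g$,
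\begin{equation}\label{Y}
\|f*g\|_r\,\le\,\Bigl(\frac{A_pA_q}{A_r}\Bigr)^{D}\|f\|_p\|g\|_q,\qquad A_p:=\Bigl(\frac{p^{1/p}}{p'^{\,1/p'}}\Bigr)^{1/2},
\end{equation}
with equality for suitable Gaussians. If $(R,k)$ comes from a Riemannian symmetric space, this is contained in the classical theorem on the tangent space. In general there is no such Euclidean model. We use the heat flow method of \cite{CLL} and \cite{BCCT}, in the form given to it by Bennett and Bez \cite{BB}. The missing translation structure is replaced by a second moment identity, Lemma \ref{ident}(3). For non-invariant $f$ our result is not complete: there we determine the best constant only up to a factor $|G|^{1/q'}$, which is independent of $k$.

\section{Preliminaries}

In this section we fix notation and state the facts from Dunkl theory that will be used. ``Invariant'' always means $G$-invariant, and all $L^p$-norms refer to $m$.

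Taylor's formula on the segment from $x$ to $\sigma_\alpha x$ gives, for $f\in C^2(\R^N)$,
\begin{equation}\label{taylor}
\Delta_kf(x)=\Delta f(x)+2\sum_{\alpha\in R_+}k(\alpha)\int_0^1(1-s)\,(\partial_\alpha^2f)\bigl(x-s\langle\alpha,x\rangle\alpha\bigr)\,ds,
\end{equation}
where $\partial_\alpha=\langle\alpha,\nabla\rangle$. Hence $\Delta_k|x|^2=2D$, and $\Delta_kf\ge\Delta f\ge0$ if $f$ is convex. If $h\in C^2(\R^N)$ is invariant, the definitions show that
\begin{equation}\label{prod}
T_j(fh)=h\,T_jf+f\,\partial_jh,\qquad \Delta_k(fh)=h\,\Delta_kf+2\langle\nabla f,\nabla h\rangle+f\,\Delta_kh.
\end{equation}
If in addition $h>0$, then
\begin{equation}\label{chain}
\Delta_k(h^p)=p\,h^{p-1}\Bigl(\Delta_kh+(p-1)\frac{|\nabla h|^2}{h}\Bigr).
\end{equation}
The $T_j$ are skew-symmetric \cite{Du3}: for $f\in C_c^1(\R^N)$ and $h\in C^1(\R^N)$,
\begin{equation}\label{skew}
\int(T_jf)\,h\,dm=-\int f\,(T_jh)\,dm.
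\end{equation}
By radial cut-offs, this extends to the case that $f$ is a Schwartz function and $h,\nabla h$ grow at most polynomially.

The Dunkl kernel $x\mapsto K(x,y)$ is the unique analytic solution of $T_jf=y_jf$ $(j=1,\dots,N)$ with $f(0)=1$; see \cite{Du2}, \cite{Op}. It satisfies $K(x,y)=K(y,x)=K(\theta x,\theta y)$ for $\theta\in G$, and $K(ax,y)=K(x,ay)$ for $a\in\R$. By \cite{R2}, there are probability measures $\mu_y$, supported in $\{\eta:|\eta|\le|y|\}$ and depending measurably on $y$, such that
\begin{equation}\label{pos}
K(x,y)=\int e^{\langle x,\eta\rangle}\,d\mu_y(\eta)\qquad(x,y\in\R^N).
\end{equation}

The heat kernel with respect to $m$ is
\[
\Gamma_t(x,y)=(4\pi t)^{-D/2}e^{-(|x|^2+|y|^2)/4t}\,K\Bigl(\frac{x}{2t},y\Bigr).
\]
We write $\Gamma_t(x):=\Gamma_t(x,0)=(4\pi t)^{-D/2}e^{-|x|^2/4t}$. For a measure $\nu$ put $H_t\nu(x):=\int\Gamma_t(x,y)\,d\nu(y)$, and for a function $f$ put $H_tf:=H_t(fm)$. We need the following results of \cite{R1}.
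\begin{enumerate}\itemsep=1pt
\item[(H1)] For fixed $y$, the function $\Gamma_t(x,y)$ solves $\partial_tu=\Delta_ku$. Moreover,
\[
0<\Gamma_t(x,y)\le(4\pi t)^{-D/2}e^{-(|x|-|y|)^2/4t},\qquad H_t1=1,\qquad H_t\Gamma_s=\Gamma_{s+t}.
\]
\item[(H2)] If $f$ is bounded and continuous, then $H_tf(x)$ is a $C^2$-solution of the heat equation for $t>0$, and it extends continuously to $t=0$ with value $f$.
\item[(H3)] (Maximum principle.) Let $B$ be an open ball centered at $0$. Suppose that $v$ is $C^2$ on $B\times(t_1,t_2)$, continuous on the closure, and satisfies $\partial_tv\le\Delta_kv$. Then $v$ attains its maximum at a point with $t=t_1$ or $x\in\partial B$.
\end{enumerate}

For $0<T\le\infty$, let $\mathcal M_T$ be the set of positive measures $\nu$ on $\R^N$ with $\int e^{-|y|^2/4\tau}d\nu(y)<\infty$ for all $0<\tau<T$.

\begin{lemma}\label{hess}
Let $0\ne\nu\in\mathcal M_T$. Then $u(x,t)=H_t\nu(x)$ is a positive, real analytic solution of $\partial_tu=\Delta_ku$ on $\R^N\times(0,T)$, and
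\begin{equation}\label{cov}
\nabla^2\log u(x,t)=-\frac1{2t}\,I+\frac1{4t^2}\,\mathrm{Cov}_{x,t}(\eta).
\end{equation}
Here the covariance matrix is taken with respect to the probability measure proportional to $e^{(2\langle x,\eta\rangle-|y|^2)/4t}\,d\mu_y(\eta)\,d\nu(y)$.
\end{lemma}

\begin{proof}
By \eqref{pos},
\begin{equation}\label{rep}
u(x,t)=\Gamma_t(x)\iint\exp\Bigl(\frac{2\langle x,\eta\rangle-|y|^2}{4t}\Bigr)\,d\mu_y(\eta)\,d\nu(y).
\end{equation}
Let $t_0<\tau<T$. Since $|\eta|\le|y|$, the integrand is bounded by $Ce^{-|y|^2/4\tau}$ for $(x,t)$ in a complex neighborhood of any point $(x_0,t_0)$. So $u$ is analytic, and it may be differentiated under the integral. By \eqref{taylor} the same applies to $\Delta_k$, and (H1) shows that $u$ is a solution. Differentiating the logarithm of \eqref{rep} twice gives \eqref{cov}.
\end{proof}

\section{Positive solutions and the Li--Yau inequality}

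Throughout this section, $S_T:=\R^N\times(0,T)$ with $0<T\le\infty$. Our first aim is to show that Lemma \ref{hess} covers all nonzero nonnegative solutions. As in the classical case \cite{Wi}, we begin with a lower bound. It is stated for supersolutions, because it will be needed in this form in Section 4.

\begin{lemma}\label{minimal}
Let $u\in C^2(S_T)$ satisfy $u\ge0$ and $\partial_tu\ge\Delta_ku$. Then
\[
u(x,t)\,\ge\,\int\Gamma_{t-s}(x,y)\,u(y,s)\,dm(y)\qquad(0<s<t<T).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be continuous with $0\le\chi\le1$ and support in $\{|y|\le L\}$. Put $v(\cdot,t):=H_{t-s}\bigl(\chi\,u(\cdot,s)\bigr)$. Maximizing the bound in (H1) over the time variable gives $v(x,t)\le C(|x|-L)^{-D}$ for $|x|>L$ and all $t\ge s$. Given $\epsilon>0$, we therefore have $v-u\le\epsilon$ on all sufficiently large spheres about $0$. For $t=s$ we have $v-u\le0$. By (H2) and (H3), $v-u\le\epsilon$ on $\R^N\times[s,T)$. Now let $\epsilon\to0$ and $\chi\uparrow1$.
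\end{proof}

\begin{theorem}\label{widder}
Let $u\in C^2(S_T)$ be a nonnegative solution of $\partial_tu=\Delta_ku$. Then $u(\cdot,t)=H_t\nu$ for some $\nu\in\mathcal M_T$.
\end{theorem}

\begin{proof}
Put $\nu_s:=u(\cdot,s)\,m$. Lemma \ref{minimal} with $x=0$ gives
\begin{equation}\label{growth}
\int e^{-|y|^2/4(t-s)}\,d\nu_s(y)\,\le\,\bigl(4\pi(t-s)\bigr)^{D/2}u(0,t)\qquad(0<s<t<T).
\end{equation}
In particular $\nu_s\in\mathcal M_{T-s}$. Fix $s$, and set
\[
z(\cdot,t):=u(\cdot,t)-H_{t-s}\nu_s\qquad(s<t<T).
\]
By Lemmas \ref{hess} and \ref{minimal}, $z$ solves the heat equation and $0\le z\le u$. We claim that $z=0$.

First, $z(\cdot,t)\to0$ uniformly on each ball $\{|x|\le L\}$ as $t\downarrow s$. To see this, split $\nu_s$ by a continuous cut-off function of compact support which equals $1$ for $|y|\le2L$. The compactly supported part is handled by (H2). For $|x|\le L$ and $|y|\ge2L$ we have $\Gamma_\tau(x,y)\le(4\pi\tau)^{-D/2}e^{-|y|^2/16\tau}$. So the contribution of the other part tends to $0$, by \eqref{growth} and dominated convergence.

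Now choose $s<t_0<t_1<t_2<T$ and a radial $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $\chi_n(y):=\chi(y/n)$ and $\psi_n(y,t):=\chi_n(y)\,\Gamma_{t_1-t}(y)$. By \eqref{prod},
\[
(\partial_t+\Delta_k)\psi_n=\Gamma_{t_1-t}\,\Delta_k\chi_n+2\langle\nabla\chi_n,\nabla\Gamma_{t_1-t}\rangle.
\]
This vanishes for $|y|<n$. For $s\le t\le t_0$ it is bounded in modulus by $C\,\Gamma_{t_1-t}(y)$, uniformly in $n$. As $t_1<t_2$, there is $\epsilon>0$ such that
\[
|(\partial_t+\Delta_k)\psi_n(y,t)|\le C'e^{-\epsilon n^2}e^{-|y|^2/4(t_2-t)}\qquad(s\le t\le t_0).
\]
Using \eqref{skew}, the bound $z\le u$ and \eqref{growth}, we obtain
\[
\Bigl|\frac{d}{dt}\int z\,\psi_n\,dm\Bigr|=\Bigl|\int z\,(\partial_t+\Delta_k)\psi_n\,dm\Bigr|\le C''e^{-\epsilon n^2}\qquad(s<t\le t_0).
\]
Integrate over $(s,t_0)$ and let $n\to\infty$. This gives $\int z(\cdot,t_0)\,\Gamma_{t_1-t_0}\,dm=0$, so $z(\cdot,t_0)=0$. The claim is proved, that is,
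\begin{equation}\label{evol}
u(x,t)=\int\Gamma_{t-s}(x,y)\,d\nu_s(y)\qquad(0<s<t<T).
\end{equation}

It remains to let $s\to0$. By \eqref{growth}, for each $\tau<T$ the integrals $\int e^{-|y|^2/4\tau}d\nu_s(y)$ stay bounded as $s\to0$. Hence some sequence $\nu_{s_j}$ with $s_j\to0$ converges vaguely to a measure $\nu\in\mathcal M_T$. Fix $x$ and $t<\tau<T$. By (H1), the functions $y\mapsto\Gamma_{t-s}(x,y)\,e^{|y|^2/4\tau}$ vanish at infinity, uniformly for $0\le s\le t/2$. They therefore converge uniformly as $s\to0$, and we may pass to the limit in \eqref{evol}.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{main}
{\rm (Li--Yau inequality)} Let $u\in C^2(S_T)$ be a nonnegative solution of $\partial_tu=\Delta_ku$ which does not vanish identically. Then $u>0$, and on $S_T$ we have
\begin{enumerate}\itemsep=2pt
\item[\rm(1)] $\displaystyle\nabla^2\log u\ge-\frac1{2t}\,I$;
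\item[\rm(2)] $\displaystyle-\Delta_k\log u\le\frac D{2t}$.
\end{enumerate}
Equality holds in {\rm(2)} at some point if and only if $u(x,t)=c\,\Gamma_t(x,y)$, where $c>0$ and $k(\alpha)\langle\alpha,y\rangle=0$ for all $\alpha\in R$. It then holds everywhere. In particular, the choice $y=0$ shows that $D$ is the best constant.
\end{theorem}

\begin{proof}
By Theorem \ref{widder}, $u=H_t\nu$ with $0\ne\nu\in\mathcal M_T$. So positivity and (1) follow from Lemma \ref{hess}. Thus
\[
\Lambda_t(x):=\log u(x,t)+\frac{|x|^2}{4t}
\]
is convex, and \eqref{taylor} yields
\[
\Delta_k\log u+\frac D{2t}=\Delta_k\Lambda_t\,\ge\,\Delta\Lambda_t=\frac1{4t^2}\,\mathrm{tr}\,\mathrm{Cov}_{x,t}(\eta)\,\ge\,0.
\]
This is (2).

Suppose that equality holds at one point. Then the covariance vanishes there, so there is $\eta_0\in\R^N$ with $\mu_y=\delta_{\eta_0}$ for $\nu$-almost all $y$. For such $y$ we have $K(x,y)=e^{\langle x,\eta_0\rangle}$. With $b_\alpha:=\langle\alpha,\eta_0\rangle$, the equations $T_jK=y_jK$ become
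\[
y-\eta_0=\sum_{\alpha\in R_+}k(\alpha)\,b_\alpha\,\alpha\int_0^1e^{-s\,b_\alpha\langle\alpha,x\rangle}ds\qquad(x\in\R^N).
\]
Take the scalar product with $\eta_0$, and compare the values at $x=0$ and $x=\eta_0$. This gives
\[
\sum_{\alpha\in R_+}k(\alpha)\,b_\alpha^2\int_0^1\bigl(1-e^{-s\,b_\alpha^2}\bigr)ds=0.
\]
Hence $k(\alpha)b_\alpha=0$ for all $\alpha$, and consequently $y=\eta_0$. So $\nu$ is a multiple of $\delta_{\eta_0}$, as asserted.

Conversely, let $k(\alpha)\langle\alpha,y\rangle=0$ for all $\alpha$. Then $e^{\langle x,y\rangle}$ satisfies the system which characterizes $K(x,y)$. For $u=c\,\Gamma_t(\cdot,y)$ the function $\Lambda_t$ is therefore affine, and $\Delta_k\Lambda_t=0$.
\end{proof}

Written in terms of first derivatives, the inequality contains an additional nonnegative contribution from the reflections. Put
\[
\mathcal J(u):=\sum_{\alpha\in R_+}\frac{2k(\alpha)}{\langle\alpha,x\rangle^2}\bigl(\rho_\alpha-1-\log\rho_\alpha\bigr)\ge0,\qquad\rho_\alpha:=\frac{u(\sigma_\alpha x,t)}{u(x,t)},
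\]
extended by continuity to the reflecting hyperplanes.

\begin{corollary}
Every positive solution $u\in C^2(S_T)$ satisfies
\begin{equation}\label{grad}
\frac{|\nabla u|^2}{u^2}+\mathcal J(u)-\frac{\partial_tu}{u}\,\le\,\frac D{2t}.
\end{equation}
For all $x,y\in\R^N$ and $0<s<t<T$, it also satisfies the Harnack inequality
\[
u(x,s)\,\le\,u(y,t)\,\Bigl(\frac ts\Bigr)^{D/2}\exp\Bigl(\frac{|x-y|^2}{4(t-s)}\Bigr).
\]
The latter is an equality for $u=\Gamma_t$ and $y=(t/s)\,x$.
\end{corollary}

\begin{proof}
The definition of $\Delta_k$ gives $\Delta_ku/u=\Delta_k\log u+|\nabla\log u|^2+\mathcal J(u)$. So \eqref{grad} is a restatement of Theorem \ref{main}(2). Next put $v:=(y-x)/(t-s)$. By \eqref{grad},
\[
\frac d{d\tau}\log u\bigl(x+(\tau-s)v,\tau\bigr)\ge|\nabla\log u|^2+\langle v,\nabla\log u\rangle-\frac D{2\tau}\ge-\frac{|v|^2}4-\frac D{2\tau}.
\]
Integration over $[s,t]$ gives the Harnack inequality. The last statement follows by inserting the formula for $\Gamma_t$.
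\end{proof}

The result carries over to the oscillator considered in \cite{LQ2}, again for arbitrary $G$.

\begin{corollary}
Every positive solution $u\in C^2(S_T)$ of $\partial_tu=\Delta_ku-|x|^2u$ satisfies
\[
\nabla^2\log u\ge-\coth(2t)\,I\qquad\text{and}\qquad-\Delta_k\log u\le D\coth(2t).
\]
Both bounds are attained.
\end{corollary}

\begin{proof}
Define $v$ by
\[
u(x,t)=(\cosh2t)^{-D/2}\,e^{-\frac12\tanh(2t)|x|^2}\;v\Bigl(\frac x{\cosh2t},\frac{\tanh2t}2\Bigr).
\]
By \eqref{prod}, the equation for $u$ is equivalent to $\partial_tv=\Delta_kv$. Theorem \ref{main}(1) for $v$ gives
\[
\nabla^2\log u\ge-\Bigl(\tanh2t+\frac1{\sinh2t\,\cosh2t}\Bigr)I=-\coth(2t)\,I.
\]
The second bound follows from \eqref{taylor}. Both are equalities for $v=\Gamma_t$.
\end{proof}

\section{Young's inequality for the Dunkl convolution}

We first describe convolution with a radial function. For $x,y\in\R^N$, let $\kappa_{x,y}$ be the image of $\mu_y$ under the map $\eta\mapsto|x|^2+|y|^2-2\langle x,\eta\rangle$. This is a probability measure on $[0,(|x|+|y|)^2]$ with Laplace transform
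\begin{equation}\label{lap}
\int e^{-as}\,d\kappa_{x,y}(s)=e^{-a(|x|^2+|y|^2)}K(2ax,y)\qquad(a\in\R).
\end{equation}

\begin{definition}
For a radial function $g(x)=\varphi(|x|^2)$ put
\[
M\varphi(x,y):=\int\varphi\,d\kappa_{x,y},\qquad f*g(x):=\int f(y)\,M\varphi(x,y)\,dm(y).
\]
\end{definition}

By the radial translation formula of \cite{R3}, this is the usual Dunkl convolution. By \eqref{lap} we have $f*\Gamma_t=H_tf$. Since a measure on $[0,\infty)$ is determined by its Laplace transform, \eqref{lap} and (H1) also imply that
\begin{equation}\label{sym}
\kappa_{x,y}=\kappa_{y,x}=\kappa_{\theta x,\theta y}\quad(\theta\in G),\qquad\int M\varphi(x,y)\,dm(y)=\int g\,dm\quad(g\ge0),
\end{equation}
and that $\kappa_{\lambda x,\lambda y}$ is the image of $\kappa_{x,y}$ under $s\mapsto\lambda^2s$. In particular, $f*g$ is invariant if $f$ is.

From now on, $1<p,q,r<\infty$ are fixed with $1/p+1/q=1+1/r$, that is, $1/p'+1/q'=1/r'$. By Jensen's inequality and \eqref{sym}, the kernel $M\varphi$ has $L^q$-norm at most $\|g\|_q$ in each variable. The standard application of H\"older's inequality therefore gives the known bound
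\begin{equation}\label{crude}
\|f*g\|_r\le\|f\|_p\|g\|_q.
\end{equation}

For $k=0$, the measure $\kappa_{x,y}$ is the point mass at $s=|x-y|^2$. Part (3) of the next lemma says that for general $k$, the relation $s=|x-y|^2$ still holds on average over each orbit. For Gaussian $\varphi$, the lemma amounts to known differentiation formulas for the heat kernel; compare \cite{ADH} and \cite{DH}.

\begin{lemma}\label{ident}
Let $\varphi\in C^2[0,\infty)$, and write $s\varphi$ for the function $s\mapsto s\varphi(s)$. Then
\begin{enumerate}\itemsep=2pt
\item[\rm(1)] $T_j^xM\varphi(x,y)=-T_j^yM\varphi(x,y)=2(x_j-y_j)\,M\varphi'(x,y)$;
\item[\rm(2)] $\Delta_k^xM\varphi=M(4s\varphi''+2D\varphi')$;
\item[\rm(3)] $\displaystyle\sum_{\theta\in G}|x-\theta y|^2\,M\varphi(x,\theta y)=\sum_{\theta\in G}M(s\varphi)(x,\theta y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $M\varphi$ is symmetric, it suffices in (1) to consider $T_j^x$. Let first $\varphi(s)=e^{-as}$ with $a>0$. Then (1) follows from \eqref{lap} and \eqref{prod}. For (2), note that $\varphi_t(s):=(4\pi t)^{-D/2}e^{-s/4t}$ satisfies $\partial_t\varphi_t=4s\varphi_t''+2D\varphi_t'$. Since $M\varphi_t(x,y)=\Gamma_t(x,y)$, formula (2) is the heat equation in (H1).

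For (3), fix $y$ and put $J(x):=\sum_\theta K(x,\theta y)$. This function is invariant, so $\partial_jJ=T_jJ$, and thus $\nabla J(x)=\sum_\theta K(x,\theta y)\,\theta y$. By \eqref{lap}, the right side of (3) equals
\[
-\frac\partial{\partial a}\Bigl(e^{-a(|x|^2+|y|^2)}J(2ax)\Bigr)=\sum_{\theta\in G}\bigl(|x|^2+|y|^2-2\langle x,\theta y\rangle\bigr)\,e^{-a(|x|^2+|y|^2)}K(2ax,\theta y),
\]
which is the left side.

Both sides of each identity are entire functions of $a$. Comparing Taylor coefficients at $a=0$ proves the lemma for polynomials $\varphi$. A general $\varphi$ is a limit of polynomials $\varphi_n$ in $C^2$ on compact intervals. For fixed $y$, the definition of $\kappa_{x,y}$ shows that $M\varphi_n(\cdot,y)\to M\varphi(\cdot,y)$ in $C^2$ on every ball about $0$. The operators $T_j$ and $\Delta_k$ are continuous from $C^2$ to $C^0$ on such balls. So the identities pass to the limit.
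\end{proof}

Call a function \emph{admissible} if it is a positive Schwartz function whose logarithm has bounded second derivatives. If $f$ is admissible, then $|\nabla\log f(y)|\le C(1+|y|)$. If $g(x)=\varphi(|x|^2)$ is admissible, then $\varphi$ is smooth on $[0,\infty)$ with bounded derivatives, as for every radial Schwartz function. Moreover, $\varphi'/\varphi$ is bounded, because $\nabla\log g(x)=2x\,(\varphi'/\varphi)(|x|^2)$ is Lipschitz and vanishes at $0$.

The following is an analogue of Blachman's identity \cite{Bl} for the logarithmic gradient of a convolution.

\begin{lemma}\label{score}
Let $f$ and $g$ be admissible, with $f$ invariant and $g(x)=\varphi(|x|^2)$ radial, and put $F:=f*g$. Then for all $a,b\in\R$,
\[
a^2\,\frac{|\nabla f|^2}f*g\;+\;2ab\,\Delta_kF\;+\;b^2\,f*\frac{|\nabla g|^2}g\;\ge\;(a+b)^2\,\frac{|\nabla F|^2}F.
\]
Moreover, $\Delta_kF=(\Delta_kf)*g=f*\Delta_kg$.
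\end{lemma}

\begin{proof}
The derivatives of $M\varphi$ with respect to either of its two variables grow at most polynomially. For every Schwartz function $h$ we may thus differentiate $h*g$ under the integral and use \eqref{skew}. By Lemma \ref{ident}(1),
\begin{equation}\label{two}
T_j(h*g)(x)=(T_jh)*g(x)=\int h(y)\,2(x_j-y_j)\,M\varphi'(x,y)\,dm(y).
\end{equation}
The first equality gives $\Delta_kF=(\Delta_kf)*g$. Since $\Delta_kg(x)=(4s\varphi''+2D\varphi')(|x|^2)$, Lemma \ref{ident}(2) gives $\Delta_kF=f*\Delta_kg$.

Now fix $x$, and let $\E$ denote expectation with respect to the probability measure
\[
F(x)^{-1}f(y)\,\varphi(s)\,d\kappa_{x,y}(s)\,dm(y)
\]
on $\R^N\times[0,\infty)$. Consider the square integrable random vectors
\[
X:=\frac{\nabla f(y)}{f(y)},\qquad Y:=2(x-y)\,\frac{\varphi'(s)}{\varphi(s)}.
\]
As $f$ and $F$ are invariant, we have $T_jf=\partial_jf$ and $T_jF=\partial_jF$. So \eqref{two} with $h=f$ shows that
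\[
\E X=\E Y=\nabla F(x)/F(x).
\]
Next apply \eqref{two} with $h=\partial_jf$ and sum over $j$. Since $(\partial_jf)*g=T_jF$, we get
\[
F(x)\,\E\langle X,Y\rangle=\Delta_kF(x).
\]
By definition, $F(x)\,\E|X|^2=\bigl(|\nabla f|^2/f\bigr)*g(x)$. Finally, with $\psi:=4\varphi'^{\,2}/\varphi$,
\[
F(x)\,\E|Y|^2=\int f(y)\,|x-y|^2\,M\psi(x,y)\,dm(y).
\]
Both $f$ and $m$ are invariant, so we may average the integrand over the orbit of $y$. By Lemma \ref{ident}(3), the integral equals
\[
\int f(y)\,M(s\psi)(x,y)\,dm(y)=f*\frac{|\nabla g|^2}g\,(x).
\]
The asserted inequality now reads $\E|aX+bY|^2\ge|\E(aX+bY)|^2$, which is Jensen's inequality.
\end{proof}

We let $f^p$ and $g^q$ evolve under the heat flow, at suitably chosen speeds. Put $c_p:=1/(pp')$, and define $c_q$ and $c_r$ in the same way. For $k=0$, the next result is a case of the closure property in \cite{BB}.

\begin{proposition}\label{closure}
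Let $f,g\in C_c(\R^N)$ be nonnegative and not identically zero, with $f$ invariant and $g$ radial. For $t>0$ set
\[
f_t:=\bigl(H_{c_pt}(f^p)\bigr)^{1/p},\qquad g_t:=\bigl(H_{c_qt}(g^q)\bigr)^{1/q}.
\]
Then $U:=(f_t*g_t)^r$ satisfies $\partial_tU\ge c_r\Delta_kU$, and $\|f_t*g_t\|_r$ is nondecreasing in $t$.
\end{proposition}

\begin{proof}
The function $f_t$ is invariant, since $\Gamma_t(\theta x,\theta y)=\Gamma_t(x,y)$. The identity $H_t\Gamma_s=\Gamma_{s+t}$ determines the Laplace transform of the image of $\Gamma_t(x,\cdot)\,m$ under $y\mapsto|y|^2$, and shows that this image depends only on $|x|$. So $g_t$ is radial, say $g_t(x)=\varphi(|x|^2,t)$.

For compactly supported data, $y$ and $\eta$ are bounded in \eqref{rep}. Hence all $(x,t)$-derivatives of $\log f_t$ and $\log g_t$ grow at most polynomially in $x$, locally uniformly in $t>0$. By the Gaussian bound in (H1), $f_t$ and $g_t$ are therefore smooth curves in the Schwartz space. By \eqref{cov} they are admissible. Since $g_t(x)$ is analytic in $(x,t)$ and even in $x$, the function $\varphi$ is smooth up to $s=0$. All its derivatives are bounded, locally uniformly in $t$. It follows that $F:=f_t*g_t$ is smooth and positive, with $\partial_tF=(\partial_tf_t)*g_t+f_t*\partial_tg_t$.

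Put $a:=1/p'$ and $b:=1/q'$, so that $a+b=1/r'$. Then
\[
c_p(p-1)=a^2,\quad c_q(q-1)=b^2,\quad c_r(r-1)=(a+b)^2,\quad c_p+c_q=c_r+2ab.
\]
By \eqref{chain},
\[
\partial_tf_t=c_p\Delta_kf_t+a^2\frac{|\nabla f_t|^2}{f_t},\qquad\partial_tg_t=c_q\Delta_kg_t+b^2\frac{|\nabla g_t|^2}{g_t}.
\]
Lemma \ref{score} now yields
\begin{align*}
\partial_tF&=(c_r+2ab)\,\Delta_kF+a^2\,\frac{|\nabla f_t|^2}{f_t}*g_t+b^2\,f_t*\frac{|\nabla g_t|^2}{g_t}\\
&\ge c_r\Bigl(\Delta_kF+(r-1)\frac{|\nabla F|^2}F\Bigr).
\end{align*}
By \eqref{chain} again, this says that $\partial_tU\ge c_r\Delta_kU$. After rescaling time, Lemma \ref{minimal} gives $U(\cdot,t)\ge H_{c_r(t-s)}U(\cdot,s)$ for $0<s<t$. Integrating with respect to $m$ proves the monotonicity.
\end{proof}

\begin{theorem}\label{young}
{\rm (Sharp Young inequality)} If $f\in L^p(m)$ is invariant and $g\in L^q(m)$ is radial, then
\[
\|f*g\|_r\,\le\,\Bigl(\frac{A_pA_q}{A_r}\Bigr)^{D}\|f\|_p\|g\|_q.
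\]
Equality holds for $f(x)=e^{-\lambda p'|x|^2}$ and $g(x)=e^{-\lambda q'|x|^2}$ with any $\lambda>0$.
\end{theorem}

\begin{proof}
We start with the Gaussians. A direct computation gives
\[
\Gamma_{c_p}^{1/p}=(4\pi)^{D/2p'}A_p^D\,\Gamma_{1/p'},
\]
and likewise for $q$ and $r$. Since $\Gamma_{1/p'}*\Gamma_{1/q'}=\Gamma_{1/r'}$, it follows that
\begin{equation}\label{gauss}
\Gamma_{c_p}^{1/p}*\Gamma_{c_q}^{1/q}=\Bigl(\frac{A_pA_q}{A_r}\Bigr)^{D}\,\Gamma_{c_r}^{1/r}.
\end{equation}
None of the three norms in the theorem changes if $f(x)$ and $g(x)$ are replaced by $\lambda^{D/p}f(\lambda x)$ and $\lambda^{D/q}g(\lambda x)$. So \eqref{gauss} proves the statement about equality.

For the inequality, note that $|f*g|\le|f|*|g|$. By \eqref{crude} and density, we may therefore assume that $f$ and $g$ are as in Proposition \ref{closure}, with $\|f\|_p=\|g\|_q=1$. By (H2), $f_t\to f$ and $g_t\to g$ pointwise as $t\to0$. Fatou's lemma and Proposition \ref{closure} give
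\[
\|f*g\|_r\le\|f_t*g_t\|_r=\|\tilde f_t*\tilde g_t\|_r\qquad\text{for all }t>0,
\]
where $\tilde f_t(x):=t^{D/2p}f_t(\sqrt t\,x)$ and $\tilde g_t(x):=t^{D/2q}g_t(\sqrt t\,x)$. As $t\to\infty$,
\[
\tilde f_t(x)^p=\int\Gamma_{c_p}\bigl(x,y/\sqrt t\,\bigr)f(y)^p\,dm(y)\,\longrightarrow\,\Gamma_{c_p}(x).
\]
All these functions are probability densities with respect to $m$, so the convergence holds in $L^1(m)$ by Scheff\'e's lemma. Since $|v-w|^p\le|v^p-w^p|$ for $v,w\ge0$, we get $\tilde f_t\to\Gamma_{c_p}^{1/p}$ in $L^p(m)$. In the same way, $\tilde g_t\to\Gamma_{c_q}^{1/q}$ in $L^q(m)$. By \eqref{crude} and \eqref{gauss}, $\|\tilde f_t*\tilde g_t\|_r$ tends to $(A_pA_q/A_r)^D$.
\end{proof}

\begin{corollary}
Let $C$ be the best constant such that $\|f*g\|_r\le C\|f\|_p\|g\|_q$ for all $f\in L^p(m)$ and all radial $g\in L^q(m)$. Then
\[
\Bigl(\frac{A_pA_q}{A_r}\Bigr)^{D}\le C\le|G|^{1/q'}\Bigl(\frac{A_pA_q}{A_r}\Bigr)^{D}.
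\]
\end{corollary}

\begin{proof}
Only the upper bound needs proof. Let $f,g,h\ge0$ with $g(x)=\varphi(|x|^2)$, and consider the invariant functions
\[
f^\sharp:=\Bigl(\sum_{\theta\in G}(f\circ\theta)^p\Bigr)^{1/p},\qquad h^\sharp:=\Bigl(\sum_{\theta\in G}(h\circ\theta)^{r'}\Bigr)^{1/r'}.
\]
As $r'\le p'$, H\"older's inequality gives $\sum_\theta h(\theta x)f(\theta y)\le h^\sharp(x)f^\sharp(y)$. Integrate this against $M\varphi(x,y)\,dm(x)\,dm(y)$. By \eqref{sym} and Theorem \ref{young},
\[
|G|\int h\,(f*g)\,dm\le\int h^\sharp\,(f^\sharp*g)\,dm\le|G|^{1/p+1/r'}\Bigl(\frac{A_pA_q}{A_r}\Bigr)^{D}\|f\|_p\|g\|_q\|h\|_{r'}.
\]
Since $1/p+1/r'-1=1/q'$, the claim follows by duality.
\end{proof}

\begin{remark}
We do not know whether the factor $|G|^{1/q'}$ can be removed. Our proof uses the invariance of $f$ both in the chain rule \eqref{chain} and in Lemma \ref{score}.
\end{remark}

We conclude with the limiting case $p,q,r\to1$, following Lieb's argument \cite{Li}. Let $f$ be a probability density with respect to $m$ which belongs to $L^{p_0}(m)$ for some $p_0>1$. Its entropy $S(f):=-\int f\log f\,dm\in(-\infty,\infty]$ is then the limit of $-p'\log\|f\|_p$ as $p\downarrow1$.

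\begin{corollary}
{\rm (Entropy power inequality)} Let $f,g\in L^{p_0}(m)$ be probability densities, where $p_0>1$. If $f$ is invariant and $g$ is radial, then
\[
e^{2S(f*g)/D}\,\ge\,e^{2S(f)/D}+e^{2S(g)/D}.
\]
Equality holds for $f=\Gamma_s$ and $g=\Gamma_t$.
\end{corollary}

\begin{proof}
By \eqref{sym} and Jensen's inequality, $f*g$ is again a probability density in $L^{p_0}(m)$. Fix $0<\lambda<1$ and take $1/p'=\lambda\epsilon$, $1/q'=(1-\lambda)\epsilon$ and $1/r'=\epsilon$. With $a=1/p'$ we have $2\log A_p=a\log a-(1-a)\log(1-a)$, and hence
\[
2\log\frac{A_pA_q}{A_r}=\epsilon\bigl(\lambda\log\lambda+(1-\lambda)\log(1-\lambda)\bigr)+O(\epsilon^2).
\]
Take logarithms in Theorem \ref{young}, divide by $-\epsilon D/2$ and let $\epsilon\to0$. This gives
\[
\frac2D\,S(f*g)\,\ge\,\lambda\log\frac{e^{2S(f)/D}}\lambda+(1-\lambda)\log\frac{e^{2S(g)/D}}{1-\lambda}.
\]
If $S(f)$ or $S(g)$ is infinite, then so is $S(f*g)$. Otherwise, choose $\lambda$ so that the two fractions are equal. Their common value is $e^{2S(f)/D}+e^{2S(g)/D}$, which proves the inequality. The last statement follows from $e^{2S(\Gamma_t)/D}=4\pi et$.
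\end{proof}

\end{document}
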